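\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Global deformations of manifolds with boundary]
{On global deformations of triangulated hyperbolic 3--manifolds with geodesic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calT$ be a partially truncated triangulation of an orientable $3$--manifold with $k$ toric cusps. Frigerio proved that, if $\calT$ is geometric and each tetrahedron has at most one ideal vertex, then the solutions of the consistency equations form a $2k$--manifold near the complete one. We remove both hypotheses and show that the whole variety of solutions is smooth, and that logarithmic holonomies embed it as an open subset of $\C^k$. Non-compact geodesic boundary and arbitrary cone angles are allowed. The image is obtained from the tube over a convex polytope by deleting the points where a tetrahedron is flat, and it can be disconnected. Dehn filling coefficients are global coordinates too. For a geometric triangulation they cover a neighbourhood of infinity whose size is bounded below independently of the number of tetrahedra and cusps.
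\end{abstract}

\maketitle

Thurston~\cite{Thu} deformed the hyperbolic structure of a cusped $3$--manifold by changing the shapes of the ideal tetrahedra in a triangulation. Frigerio and Petronio~\cite{FriPe} set up the corresponding equations for manifolds with geodesic boundary, where some vertices are ideal and the others are truncated. The solutions of these \emph{consistency equations} for a triangulation $\calT$ form a real analytic variety $\Omega(\calT)$. Suppose that the geodesic boundary is compact, that $\calT$ is \emph{good} (no tetrahedron has two ideal vertices), and that $\calT$ is \emph{geometric} (some $x_0\in\Omega(\calT)$ gives the complete structure). The main theorem of Frigerio~\cite{Fri} says that $\Omega(\calT)$ is then smooth near $x_0$, with local coordinates given by the logarithmic holonomies $u=(u_1,\ldots,u_k)$ of one curve on each cusp. Ge~\cite{Ge} has since proved that good geometric triangulations always exist. The argument in~\cite{Fri} rests on the infinitesimal rigidity of lattices, so it gives no information away from $x_0$, and none on the size of the neighbourhood.

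We prove the global form of this theorem, with none of the three hypotheses. For every partially truncated triangulation, and for any prescribed cone angles along its edges, $\Omega(\calT)$ is cut out transversely at all of its points, and $u$ is a diffeomorphism of the whole of $\Omega(\calT)$ onto an open subset of $\C^k$ (Theorem~\ref{main:teo}).

We then determine the range of $u$. Linear conditions on the dihedral angles confine it to a tube $\R^k+\ii P$, where $P$ is an open convex polytope. Every point of the tube determines a unique assignment of angles solving the equations in a generalized sense, and it lies in the range exactly when none of the resulting tetrahedra is flat (Theorem~\ref{range:teo}). One might hope that $\Omega(\calT)$ is always a cell when it is non-empty. This fails already for a good triangulation with five tetrahedra (Proposition~\ref{example:prop}).

The last section concerns Dehn filling. A solution is determined by its filling coefficients (Theorem~\ref{dehn:teo}). If $\calT$ is geometric, then it realizes all the coefficients whose normalized length exceeds a constant depending only on how far the individual tetrahedra of $x_0$ are from degenerating (Theorem~\ref{uniform:teo}).

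Two extreme cases have been studied before. When all the vertices are ideal, smoothness at every point and the existence of local holonomy coordinates are due to Choi~\cite{Choi}, and to Casella, Luo and Tillmann~\cite{CLT} for cone structures. In that case uniqueness statements follow from the concavity principle of Casson and Rivin~\cite{Riv}, as developed by Futer and Gu\'eritaud~\cite{FuGu}. When all the tetrahedra are compact, Luo~\cite{Luo} proved that cone angles are local coordinates, and Luo and Yang~\cite{LuoYang} that they are global ones. We use the ideas of these papers in place of the cohomology of representations. The positivity statement for a single tetrahedron is Schlenker's concavity of volume~\cite{Sch}, and the extension across flat tetrahedra follows~\cite{LuoYang}. The appendix proves both for all the types of tetrahedra we need. What ties them to incomplete structures is a version, for tetrahedra of mixed type, of the combinatorial pairing of Neumann and Zagier~\cite{NeuZag,Neu} (Lemma~\ref{pairing:lemma}).

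\section{Triangulations and consistency equations}

\subsection{Partially truncated tetrahedra}
Following~\cite{FriPe}, a \emph{partially truncated tetrahedron} is a tetrahedron $\Delta$ in which some vertices are marked as \emph{ideal} and some edges are marked as \emph{length-$0$}, no length-$0$ edge having an ideal endpoint. An edge is \emph{compact} if it is not length-$0$ and has no ideal endpoint. Length-$0$ edges are needed only when the geodesic boundary is non-compact.

A \emph{geometric realization} of $\Delta$ is a non-degenerate tetrahedron in the projective model of $\Hy^3$ with the following properties. The ideal vertices lie on the sphere at infinity and the other vertices lie outside it. The length-$0$ edges are tangent to the sphere and the other edges meet $\Hy^3$. The tetrahedron is truncated along the planes dual to its non-ideal vertices.

\begin{teo}[{\cite[Theorem 2.2]{FriPe}}]\label{moduli:teo}
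Dihedral angles identify the isometry classes of geometric realizations of $\Delta$ with the set $\calW_\Delta$ of functions from the edges of $\Delta$ to $[0,\pi)$ which vanish exactly on the length-$0$ edges, and whose sum at a vertex is $\pi$ if the vertex is ideal and less than $\pi$ otherwise.
\end{teo}

\subsection{Lengths and angles}
Let $E_\Delta$ be the space of real functions on the edges of $\Delta$ that are not length-$0$, with its standard scalar product. For an ideal vertex $v$, let $b_v\in E_\Delta$ be the characteristic function of the three edges at $v$. Let $U_\Delta$ be the orthogonal complement of all the $b_v$'s. Then $\calW_\Delta$ is a bounded open convex subset of an affine subspace of $E_\Delta$ parallel to $U_\Delta$.

Given $\theta\in\calW_\Delta$, choose a horosphere at each ideal vertex. Measuring signed distances along the edges, between horospheres and truncation planes, gives a vector in $E_\Delta$. Pushing the horosphere at $v$ towards $v$ by a distance $t$ adds $tb_v$ to this vector. So exactly one choice of horospheres gives a vector in $U_\Delta$, which we call $L(\theta)$.

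An assignment of angles is \emph{flat} if it is $\pi$ on two opposite edges and $0$ on the other four. The next result is proved in Appendix~\ref{app}.

\begin{prop}\label{tetra:prop}
The map $L$ is an analytic diffeomorphism of $\calW_\Delta$ onto an open subset of $U_\Delta$, and $dL_\theta\colon U_\Delta\to U_\Delta$ is symmetric and positive definite for every $\theta$. Moreover, $L^{-1}$ extends to a continuous map $\vartheta\colon E_\Delta\to\overline{\calW}_\Delta$, invariant under translations by $U_\Delta^\perp$, such that:
\begin{enumerate}
\item $\vartheta(\ell)$ vanishes on each compact edge where $\ell\leqslant0$;
\item if $\ell$ is positive on the compact edges, then either $\ell\in L(\calW_\Delta)+U_\Delta^\perp$ or $\vartheta(\ell)$ is flat;
\item $(\vartheta(\ell)-\vartheta(\ell'))\cdot(\ell-\ell')\geqslant0$ for all $\ell,\ell'$, with equality only if $\vartheta(\ell)=\vartheta(\ell')$.
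\end{enumerate}
\end{prop}

\subsection{Consistency equations}
A \emph{partially truncated triangulation} $\calT$ is a finite set of oriented partially truncated tetrahedra, together with an orientation-reversing simplicial pairing of their faces which respects the markings. We require the links of the ideal vertices to be tori $T_1,\ldots,T_k$, and we write $T$ for their disjoint union. The triangles of $T$ correspond to the ideal vertices $v$ of the individual tetrahedra. Gluing the truncated tetrahedra gives a manifold $N$.

We denote by $E$, $U$, $\calW$, $L$, $\vartheta$ the products of the above objects over all the tetrahedra. For each edge $e$ of $\calT$ that is not length-$0$ we fix a number $\Theta_e>0$, and we let $b_e\in E$ be the characteristic function of the edges of tetrahedra which are identified to $e$. The non-singular case is $\Theta\equiv2\pi$.

\begin{defn}\label{omega:def}
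The variety $\Omega(\calT)$ is the set of $x\in\calW$ such that:
\begin{enumerate}
\item every face pairing is realized by an isometry;
\item $b_e\cdot x=\Theta_e$ for all $e$;
\item the composition of the pairings around an edge with two ideal endpoints does not translate along that edge.
\end{enumerate}
The points of $\calW$ satisfying (2) are called \emph{angle structures}. They form a convex set $\calA$.
\end{defn}

These conditions say that $x$ defines on $N$ a possibly incomplete hyperbolic structure with geodesic boundary and cone angles $\Theta_e$. For a good triangulation (3) is empty, and when $\Theta\equiv2\pi$ we recover the variety of~\cite{Fri}.

\subsection{Holonomy of the cusps}
Orient $T$, and fix on each $T_j$ two simple closed edge paths forming a basis of $H_1(T_j;\Z)$. To find them, take a maximal tree in the $1$--skeleton and a disjoint maximal tree in the dual graph, and close up the two remaining edges in the first tree.

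Each corner of a triangle of $T$ lies on an edge of a tetrahedron. For one of our paths $\gamma$, let $r_\gamma\in E$ count, on each edge of each tetrahedron, the corners which have their vertex on $\gamma$ and lie to the right of $\gamma$. For $x\in E$ put
\[
\eta_x(\gamma)=r_\gamma\cdot x-\pi\,\#\{\text{vertices of }\gamma\}.
\]
When $x\in\calW$, this is the total turning of $\gamma$ to the left. We extend $\gamma\mapsto r_\gamma$ and $\eta_x$ linearly to $H_1(T;\R)$.

A point $x\in\Omega(\calT)$ gives $T$ a similarity structure, possibly with cone points. Its \emph{logarithmic holonomy} $h_x\in H^1(T;\C)$ has as real part the logarithm of the dilation factor of the holonomy, and as imaginary part $\eta_x$. Fix any basis $\mu_j,\lambda_j$ of $H_1(T_j;\R)$ with intersection number $\mu_j\cdot\lambda_j=1$, and set
\[
u_j(x)=h_x(\mu_j),\qquad
\omega(h)=\sum_{j=1}^k\im\big(\overline{h(\mu_j)}\,h(\lambda_j)\big)\quad\text{for }h\in H^1(T;\C).
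\]
If $\Theta\equiv2\pi$ and the basis is integral, then $u_j$ is the usual logarithm of the linear part of the holonomy of $\mu_j$, as in~\cite{NeuZag,Fri}.

\subsection{Linear equations on lengths}
Let $H$ be a face of a tetrahedron, paired with $H'$. An ideal vertex $v$ of $H$ determines an edge of the cellularization of $T$ dual to its triangulation. We orient this edge from the side of $H$ to the side of $H'$, and denote it by $(H,v)$.

We call $\ell\in E$ \emph{consistent} if there is a real $1$--cocycle $\sigma$ on the dual cellularization such that
\begin{equation}\label{cons:eq}
\ell(f')-\ell(f)=\sum_{v\text{ ideal end of }f}\sigma(H,v)
\end{equation}
whenever $f$ is an edge of a face $H$, is not length-$0$, and is paired with the edge $f'$ of $H'$. The equations for a single face determine the numbers $\sigma(H,v)$, as one checks for one, two and three ideal vertices. So the consistent vectors form a subspace $C\subset E$, and we have a linear map
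\[
\xi\colon C\to H^1(T;\R),\qquad\xi(\ell)=[\sigma].
\]
Let $C_0\subset E$ be the span of all the $b_v$'s and $b_e$'s. Note that $U^\perp\subset C_0$.

\begin{lemma}\label{cons:lemma}
A point $x\in\calW$ satisfies conditions (1) and (3) of Definition~\ref{omega:def} if and only if $L(x)\in C$. If $x\in\Omega(\calT)$, then $\re h_x=\xi(L(x))$.
\end{lemma}
\begin{proof}
A face, equipped with horocycles at its ideal vertices, is determined by its three lengths, because these determine the Gram matrix of its vertices (see Appendix~\ref{app}). So (1) holds exactly when $L(x)$ satisfies~\eqref{cons:eq} for some cochain $\sigma$. After gluing, $\sigma(H,v)$ is the signed distance by which the horosphere of $H'$ is closer to $v$ than that of $H$.

The sum of $\sigma$ around a vertex of $T$ is therefore the translation along the corresponding edge of $\calT$. This vanishes automatically if the other end of the edge is not ideal. So (3) says that $\sigma$ is a cocycle.

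Finally, develop the tetrahedra along a loop $\gamma$ of the dual graph in the upper half-space, with the ideal vertex at $\infty$. The height of the horosphere is multiplied by $e^{\sigma(\gamma)}$, so this is the dilation factor of the holonomy of $\gamma$.
\end{proof}

\begin{lemma}\label{exact:lemma}
We have $C_0\subset C$ and $\ker\xi=C_0$. Each $r_\gamma$ lies in $C$, and $\xi(r_\gamma)(\gamma')=\gamma'\cdot\gamma$. In particular $\dim C/C_0=2k$.
\end{lemma}
\begin{proof}
The vector $b_e$ is consistent with $\sigma=0$. The vector $b_v$ is consistent with $\sigma$ equal to the coboundary of the characteristic function of the triangle at $v$. Conversely, if $\xi(\ell)=0$, then after subtracting a combination of the $b_v$'s we have $\sigma=0$, so $\ell$ is a combination of the $b_e$'s.

Let $\gamma$ be one of our simple paths. Let $\sigma_\gamma$ be the cocycle equal to $1$ on the dual edges which cross $\gamma$ from left to right, and to $0$ on those which miss $\gamma$. As we turn around a vertex of $T$, the characteristic function of the corners counted by $r_\gamma$ jumps by $\sigma_\gamma$ at each edge that we cross. Adding the jumps at the ideal ends of $f$ gives~\eqref{cons:eq} for $r_\gamma$ and $\sigma_\gamma$. The value of $[\sigma_\gamma]$ on $\gamma'$ is $\gamma'\cdot\gamma$, and the general case follows by linearity.
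\end{proof}

\section{Smoothness at every solution}

Let $\pi_C$ be the orthogonal projection of $E$ onto $C$. For $x\in\calW$ we set
\begin{gather*}
F(x)=L(x)-\pi_CL(x)\in C^\perp,\qquad A(x)=(b_e\cdot x-\Theta_e)_e,\\
u_j(x)=\xi(\pi_CL(x))(\mu_j)+\ii\,\eta_x(\mu_j).
\end{gather*}
By Lemma~\ref{cons:lemma} we have $\Omega(\calT)=F^{-1}(0)\cap A^{-1}(0)$, and $u=(u_1,\ldots,u_k)$ extends the map already defined on $\Omega(\calT)$. Let $\mathbb A$ be the affine hull of $A(\calW)$. Our main result is the following:

\begin{teo}\label{main:teo}
Let $\calT$ be any partially truncated triangulation, with any cone angles $\Theta$. Then:
\begin{enumerate}
\item the map $G=(F,A,u)\colon\calW\to C^\perp\times\mathbb A\times\C^k$ is an analytic diffeomorphism of the whole of $\calW$ onto an open set;
\item $\Omega(\calT)$ is either empty or an analytic manifold of real dimension $2k$, and $(F,A)$ is a submersion at each of its points;
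\item any two distinct points $x,x'\in\Omega(\calT)$ satisfy $\omega(h_x-h_{x'})>0$;
\item each of the maps
\[
u\colon\Omega(\calT)\to\C^k,\qquad \re h,\ \im h\colon\Omega(\calT)\to H^1(T;\R)
\]
is an analytic diffeomorphism onto an open set.
\end{enumerate}
\end{teo}

For a good triangulation the equations $F=0$ are linearly equivalent to the face-matching equations of~\cite{Fri}, since the parameter attached there to a face with an ideal vertex is the difference of the lengths of its two infinite edges. So the main theorem of~\cite{Fri} is the germ of Theorem~\ref{main:teo} at the complete solution.

Restricting $G$ to $F^{-1}(0)$ we get the following result, which for compact tetrahedra is due to Luo and Yang~\cite{LuoYang}.

\begin{cor}
The hyperbolic cone structures carried by $\calT$ form an analytic manifold, on which the cone angles and $u$ together give a global chart with values in $\mathbb A\times\C^k$.
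\end{cor}

\subsection{Pairing lengths with angles}
The difference of two angle structures lies in $C_0^\perp$. Its scalar product with a consistent vector can be read on the cusps.

\begin{lemma}\label{pairing:lemma}
Let $w\in C$ and $y\in C_0^\perp$, and define $h\in H^1(T;\C)$ by $h(\gamma)=\xi(w)(\gamma)+\ii\,r_\gamma\cdot y$. Then $w\cdot y=\omega(h)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{exact:lemma} the vector
\[
w'=\sum_j\big(\re h(\mu_j)\,r_{\lambda_j}-\re h(\lambda_j)\,r_{\mu_j}\big)
\]
satisfies $\xi(w')=\xi(w)$, so $w-w'\in C_0$. Hence
\[
w\cdot y=w'\cdot y=\sum_j\big(\re h(\mu_j)\im h(\lambda_j)-\re h(\lambda_j)\im h(\mu_j)\big)=\omega(h).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}
The linear part of $A$ has kernel $C_0^\perp$ in $U$, so $\dim\mathbb A=\dim U-\dim C_0^\perp$. Lemma~\ref{exact:lemma} gives $\dim C^\perp=\dim C_0^\perp-2k$. Thus the source and the target of $G$ have the same dimension.

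Suppose that $G(x)=G(x')$, and put $w=L(x)-L(x')$ and $y=x-x'$. Equality of the values of $F$ gives $w\in C$, and equality of the values of $A$ gives $y\in C_0^\perp$. Equality of the values of $u$ says that the class $h$ of Lemma~\ref{pairing:lemma} vanishes on every $\mu_j$. Therefore $w\cdot y=\omega(h)=0$. Applying Proposition~\ref{tetra:prop}(3) to each tetrahedron, we get $x=x'$.

If $y\in\ker dG_x$, the same argument with $w=dL_x(y)$ gives $y\cdot dL_x(y)=0$. Since $dL_x$ is positive definite, $y=0$. This proves (1), and with it (2) and the assertion about $u$ in (4).

For distinct $x,x'\in\Omega(\calT)$ and a non-zero vector $y\in T_x\Omega(\calT)$, Lemma~\ref{pairing:lemma} and Proposition~\ref{tetra:prop} give
\begin{equation}\label{positive:eq}
\begin{split}
\omega(h_x-h_{x'})&=(L(x)-L(x'))\cdot(x-x')>0,\\
\omega(dh_x(y))&=y\cdot dL_x(y)>0.
\end{split}
\end{equation}
This proves (3). Since $\omega$ vanishes on real classes and on purely imaginary ones, it also shows that $\re h$ and $\im h$ are injective immersions between manifolds of dimension $2k$. \qed

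\section{The range of the coordinates}

Suppose that $\calA\neq\emptyset$, as otherwise there are no solutions, and let
\[
P=\{(\eta_x(\mu_1),\ldots,\eta_x(\mu_k)):\ x\in\calA\}\subset\R^k.
\]
The set $\calA$ is an open polytope in an affine space parallel to $C_0^\perp$, and the $r_{\mu_j}$'s are independent modulo $C_0$. So $P$ is an open convex polytope. Of course $u(\Omega(\calT))\subset\R^k+\ii P$.

A \emph{generalized solution} is a vector $\ell\in C$ such that $b_e\cdot\vartheta(\ell)=\Theta_e$ for all $e$. Its \emph{angles} are $\vartheta(\ell)$, and its \emph{coordinates} are the numbers $\xi(\ell)(\mu_j)+\ii\,\eta_{\vartheta(\ell)}(\mu_j)$.

\begin{teo}\label{range:teo}
Every $z\in\R^k+\ii P$ is the vector of coordinates of a generalized solution. The angles $X(z)$ of this solution depend only on $z$, and they do so continuously. In each tetrahedron they either define a geometric realization or are flat. Moreover
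\[
u(\Omega(\calT))=\{z\in\R^k+\ii P:\ X(z)\text{ has no flat tetrahedron}\},
\]
and on this set $X$ is the inverse of $u$.
\end{teo}

So, as long as $u$ stays in a compact subset of the tube, a sequence of solutions can degenerate only by flattening a tetrahedron. If $\Theta_e<\pi$ there is no room for an angle $\pi$ along $e$. This gives the following, which shows that the whole tube can be attained.

\begin{cor}
Suppose that $\calA\neq\emptyset$, and that each pair of opposite edges of each tetrahedron contains an edge which is length-$0$ or has cone angle less than $\pi$. Then $u\colon\Omega(\calT)\to\R^k+\ii P$ is a diffeomorphism. This applies in particular if $\calT$ is good and $\Theta_e<\pi$ on the compact edges.
\end{cor}

\subsection{Existence of generalized solutions}
We use a standard consequence of Brouwer's theorem. Let $g$ be a continuous map from a closed ellipsoid centred at the origin of a vector space $V$ to $V^*$. If $g(w)(w)>0$ on the boundary of the ellipsoid, then $g$ has a zero.

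\begin{proof}[Proof of Theorem~\ref{range:teo}]
Choose $x^*\in\calA$ with $\eta_{x^*}(\mu_j)=\im z_j$ for all $j$, and put
\[
\ell_0=\sum_j(\re z_j)\,r_{\lambda_j},\qquad K=C_0+\sum_j\R\,r_{\mu_j}.
\]
For $w\in K$ we have $\ell_0+w\in C$ and $\xi(\ell_0+w)(\mu_j)=\re z_j$. So $\ell_0+w$ is a generalized solution with coordinates $z$ provided that $\vartheta(\ell_0+w)-x^*$ is orthogonal to $K$. This vector lies in $U$, and $U^\perp\subset K$, so it suffices to make it orthogonal to $V=K\cap U$.

Take a closed ball in $\calW$ with centre $x^*$ and radius $\varepsilon>0$, and let $R$ bound $|L|$ on it. For $0\neq w\in V$ set $x'=x^*+\varepsilon w/|w|$. Proposition~\ref{tetra:prop}(3) gives
\[
(\vartheta(\ell_0+w)-x')\cdot(\ell_0+w-L(x'))\geqslant0,
\]
and therefore
\begin{equation}\label{coercive:eq}
(\vartheta(\ell_0+w)-x^*)\cdot w\geqslant\varepsilon|w|-(|\ell_0|+R)\operatorname{diam}\calW.
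\end{equation}
The right-hand side is positive on a large sphere of $V$, so the required $w$ exists.

If $\ell,\ell'$ are generalized solutions with the same coordinates, then Lemma~\ref{pairing:lemma} gives $(\ell-\ell')\cdot(\vartheta(\ell)-\vartheta(\ell'))=0$. Hence $\vartheta(\ell)=\vartheta(\ell')$, and $X(z)$ is well defined.

If $z^n\to z$ in the tube, we can choose the corresponding points of $\calA$ so that they converge to $x^*$. By~\eqref{coercive:eq} the generalized solutions constructed above are then bounded. Every limit point is a generalized solution with coordinates $z$, so $X(z^n)\to X(z)$.

A consistent vector takes the same value on all the representatives of a compact edge $e$ of $\calT$. For a generalized solution this value is positive, since otherwise the angles around $e$ would all vanish by Proposition~\ref{tetra:prop}(1). By Proposition~\ref{tetra:prop}(2), each tetrahedron is then geometric or flat. If none is flat, then $X(z)\in\Omega(\calT)$ by Lemma~\ref{cons:lemma}, and $u(X(z))=z$. Conversely, for $x\in\Omega(\calT)$ the vector $L(x)$ is a generalized solution with angles $x$ and coordinates $u(x)$.
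\end{proof}

\subsection{A disconnected variety}
Flat tetrahedra do occur in the non-singular case, and they can separate the tube. Here $\Theta\equiv2\pi$.

\begin{prop}\label{example:prop}
There is a hyperbolic $3$--manifold with one cusp and compact geodesic boundary of genus $2$ which has a good triangulation $\calT_1$, with five tetrahedra, such that $\Omega(\calT_1)$ is disconnected and contains no complete solution.
\end{prop}
\begin{proof}
Take an octahedron with poles $o,q$ and equator $p_1p_2p_3p_4$, in which only $o$ is ideal. Pair its faces as follows, respecting the order of the vertices:
\[
op_1p_2\to op_4p_3,\quad op_1p_4\to op_2p_3,\quad qp_1p_2\to p_3p_2q,\quad qp_3p_4\to p_1p_4q.
\]
These maps reverse the orientation, and the link of $o$ is a torus. The four edges at $o$ are identified to each other, and so are the other eight:
\[
qp_1\sim p_2p_3\sim p_1p_4\sim qp_3\sim qp_2\sim p_1p_2\sim p_3p_4\sim qp_4.
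\]
Call the latter edge $e$. The five non-ideal vertices are identified, and their link has Euler characteristic $-2$.

Let $\calT_0$ be the subdivision into four tetrahedra around $p_2p_4$. Let $\calT_1$ be obtained from $\calT_0$ by replacing the two tetrahedra containing $o$ with three tetrahedra around $p_1p_3$. Both triangulations are good. In $\calT_1$ both diagonals of the equator have valence $3$.

A solution for either triangulation develops the octahedron in $\Hy^3$. We regard its vertices as vectors in Minkowski space, with $o$ light-like and the others of norm $1$. Let $I$ be the hyperbolic cosine of the length of $e$, so that $\langle p_i,p_{i+1}\rangle=\langle q,p_i\rangle=-I$, and let $\kappa_i=-\langle o,p_i\rangle>0$. Since the first two pairings are isometries,
\[
(\kappa_1,\kappa_2,\kappa_3,\kappa_4)=\kappa_1\,(1,t,st,s),
\]
where $\log s,\log t$ are the values of $\re h$ on a basis of $H_1(T;\Z)$. Setting $S=\kappa_1+\kappa_3$ and $S'=\kappa_2+\kappa_4$, we have
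\[
S'-S=-\kappa_1(s-1)(t-1).
\]

\emph{Step 1: every solution for $\calT_1$ has $S'>S$.}
Write $\langle p_1,p_3\rangle=-1-Y$ and $\langle p_2,p_4\rangle=-1-Y'$, with $Y,Y'>0$. The Gram determinant of $p_1,\ldots,p_4$ is $(2+Y)(2+Y')(YY'-4I^2)$, so $YY'<4I^2$.

The three angles around $p_2p_4$ are less than $\pi$ and add up to $2\pi$. So a combination of $q,p_1,p_3$ with positive coefficients lies in the span of $p_2,p_4$. Taking products with $p_1-p_3$ and with $p_2-p_4$, we see that this relation can be written as
\begin{equation}\label{relation:eq}
\gamma q+p_1+p_3=\beta(p_2+p_4),
\end{equation}
with $\gamma>0$. Taking products with $q$ and then with $p_1$, we get
\[
\beta=1-\gamma/(2I),\qquad Y=2I-\gamma(1+I)<2I.
\]
In the same way, the angles around $p_1p_3$ give $o=\alpha_1p_1+\alpha_3p_3-\alpha_2p_2-\alpha_4p_4$ with $\alpha_2,\alpha_4>0$. Put $\alpha=\alpha_1+\alpha_3$ and $\alpha'=\alpha_2+\alpha_4$. Then $S=Y\alpha-2I\alpha'$ and $S'=2I\alpha-Y'\alpha'$, so
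\[
YS'-2IS=(4I^2-YY')\,\alpha'>0.
\]
Since $Y<2I$, it follows that $S'>S$.

\emph{Step 2: $\calT_0$ is geometric.}
For $I>1$ take all the $\kappa_i$'s equal to $1$, and $\langle p_2,p_4\rangle=-1-2I$. By formulae~\eqref{cofactor:eq} and~\eqref{jacobi:eq} of the appendix, the four tetrahedra are geometric and have a right angle along $p_2p_4$. The total angle around the infinite edge is the sum of the angles of two Euclidean triangles, so it is $2\pi$.

The total angle around $e$ tends to $0$ as $I\to1$. As $I\to\infty$, multiply $o$ by $I^{1/2}$ and the other vertices by $I^{-1/2}$. The Gram matrices then converge to those of ideal tetrahedra, so the total angle around $e$ tends to $8\pi-2\pi-2\pi=4\pi$. Some value of $I$ therefore gives a solution $x_0$, which is complete because $s=t=1$.

At $x_0$ the equator is a plane square, with $p_1+p_3=p_2+p_4$. The poles lie on its axis, on opposite sides of it, so $\kappa=-\langle o,q\rangle$ is positive.

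\emph{Step 3: solutions for $\calT_1$.}
By Theorem~\ref{main:teo}(4), every $(s,t)$ close to $(1,1)$ comes from a solution for $\calT_0$ close to $x_0$. For such a solution~\eqref{relation:eq} still holds, with $\gamma$ small and $\beta=1-\gamma/(2I)$. Taking the product with $o$ gives
\[
\gamma\,\big(\kappa+S'/(2I)\big)=S'-S.
\]
So $\gamma>0$ whenever $(s-1)(t-1)<0$.

Since $o$ and $q$ lie on opposite sides of the plane $p_1p_2p_4$, we then get a relation
\[
\gamma'o+a_2p_2+a_4p_4=a_1p_1+a_3p_3
\]
with $\gamma'>0$ and all the $a_i$'s close to $1$. Hence the segment $p_1p_3$ crosses the interior of the triangle $op_2p_4$. It also meets $\Hy^3$, as it does at $x_0$. So the two tetrahedra containing $o$ can be replaced by three geometric ones around $p_1p_3$, and we obtain a solution for $\calT_1$ with the same $s$ and $t$.

Thus the continuous map $(s,t)$ sends $\Omega(\calT_1)$ into the union of the two open quadrants where $(s-1)(t-1)<0$, and its image meets both.
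\end{proof}

\begin{rem}
Hodgson, Issa and Segerman~\cite{HIS} found numerically an ideal triangulation which is not geometric but has incomplete solutions. Our example is not geometric either, and we do not decide whether $\Omega(\calT)$ must be connected when $\calT$ is both good and geometric. Note also that Theorem~\ref{main:teo} compares solutions on one triangulation only. It makes no claim about solutions with the same coordinates on two different triangulations of $N$.
\end{rem}

\section{Dehn filling}

From now on $\Theta\equiv2\pi$. We recall two classical facts about similarity structures on tori (see~\cite{Thu,NeuZag}).

\begin{lemma}\label{torus:lemma}
Let $x\in\Omega(\calT)$. The map $h_x\colon H_1(T_j;\R)\to\C$ is either zero or an isomorphism, and it is zero exactly when the $j$-th cusp is complete. In the latter case let $\tau_j\colon H_1(T_j;\R)\to\C$ be the translation holonomy of $T_j$. Then for all $y\in T_x\Omega(\calT)$ the restriction of $dh_x(y)$ to $T_j$ is a complex multiple of $\tau_j$.
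\end{lemma}
\begin{proof}
Write the Riemann surface $T_j$ as $\C/\Lambda$, and let $f\colon\C\to\C$ be the developing map. Then $f''/f'$ is holomorphic and $\Lambda$--periodic, so it is a constant $a$. A simple essential loop in a flat torus has total turning zero. Hence $h_x(\gamma)=a\gamma$ for $\gamma\in\Lambda$, and the first assertion follows: the structure is Euclidean exactly when $a=0$.

Write the holonomy of $\gamma$ as $\zeta\mapsto e^{h(\gamma)}\zeta+\tau(\gamma)$, depending smoothly on the solution. Commutativity gives $(e^{h(\gamma)}-1)\tau(\gamma')=(e^{h(\gamma')}-1)\tau(\gamma)$. Differentiating at a point where $h$ vanishes on $T_j$ proves the second assertion.
\end{proof}

\subsection{Filling coefficients as global coordinates}
Identify $H_1(T_j;\R)\cup\{\infty\}$ with $S^2$. The \emph{Dehn filling coefficient} $d_j(x)$ is $\infty$ if the $j$-th cusp is complete. Otherwise it is the unique class $c_j\in H_1(T_j;\R)$ with $h_x(c_j)=2\pi\ii$. Recall that if every finite coefficient is a primitive integral class, then the completion of the structure is the corresponding hyperbolic Dehn filling of $N$~\cite{Thu,Fri}.

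\begin{teo}\label{dehn:teo}
The map $d=(d_1,\ldots,d_k)$ is a homeomorphism of the whole of $\Omega(\calT)$ onto an open subset of $(S^2)^k$.
\end{teo}
\begin{proof}
The map $d$ is continuous, because $d_j\to\infty$ when the restriction of $h$ to $T_j$ tends to $0$. If $d(x)=d(x')$, then $h_x-h_{x'}$ vanishes on a non-zero class in each $H_1(T_j;\R)$. Each summand of $\omega(h_x-h_{x'})$ is the determinant of one of these real linear maps, so it is zero. Theorem~\ref{main:teo}(3) gives $x=x'$. We conclude by invariance of domain.
\end{proof}

\subsection{A neighbourhood of uniform size}
Suppose that $\calT$ is geometric, with complete solution $x_0$. Let $c=(c_1,\ldots,c_k)\in(S^2)^k$, with no $c_j$ equal to zero. Following Hodgson and Kerckhoff~\cite{HodKer}, define its \emph{normalized length} $\|c\|$ by
\[
\frac1{\|c\|^2}=\sum_{c_j\neq\infty}\frac{\operatorname{area}(T_j)}{|\tau_j(c_j)|^2}.
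\]
The universal bounds of~\cite{HodKer} produce hyperbolic structures, but do not say whether a given triangulation carries them.

We call a geometric realization of a tetrahedron \emph{$\delta$--thick} if its angles along the edges that are not length-$0$ are at least $\delta$, and its angle sums at the non-ideal vertices are at most $\pi-\delta$.

\begin{teo}\label{uniform:teo}
For every $\delta>0$ there is a constant $\mathcal L(\delta)$ with the following property. Let $\calT$ be any geometric partially truncated triangulation whose tetrahedra are $\delta$--thick at the complete solution. If $\|c\|>\mathcal L(\delta)$, then there is exactly one $x\in\Omega(\calT)$ with $d(x)=c$.
\end{teo}
\begin{proof}
Only existence needs a proof. For a single tetrahedron and $\ell\in L(\calW_\Delta)$, consider the positive definite form $Q_\ell(w)=w\cdot d\vartheta_\ell(w)$ on $U_\Delta$. There are finitely many types of tetrahedra, and the $\delta$--thick realizations of each form a compact subset of $\calW_\Delta$. So there is $\rho=\rho(\delta)>0$ such that, whenever $\ell$ corresponds to a $\delta$--thick realization and $Q_\ell(w)\leqslant\rho^2$, we have
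\[
\ell+w\in L(\calW_\Delta),\qquad Q_{\ell+w}\geqslant\tfrac12Q_\ell.
\]
We show that $\mathcal L(\delta)=4\pi/\rho$ works.

Let $\ell_0=L(x_0)$, and let $Q$ be the form on $U$ obtained by adding the forms of all the tetrahedra at $\ell_0$. If $Q(w)\leqslant\rho^2$, then each summand is at most $\rho^2$. Hence $\ell_0+w\in L(\calW)$, and integrating along the segment gives
\begin{equation}\label{strong:eq}
(\vartheta(\ell_0+w)-x_0)\cdot w\geqslant\tfrac12Q(w).
\end{equation}

Set $K=C_0+\sum_{c_j\neq\infty}\R\,r_{c_j}$ and $V=K\cap U$. Let $\varphi$ be the linear form on $K$ which vanishes on $C_0$ and takes the value $2\pi$ on each $r_{c_j}$. By Lemma~\ref{exact:lemma}, for $w\in K$ the class $\xi(w)$ vanishes on each finite $c_j$, and on the whole of $T_j$ if $c_j=\infty$.

We first compute the norm of $\varphi|_V$ with respect to $Q$. Let $w_1\in V$ represent it. This means that $y=d\vartheta_{\ell_0}(w_1)$ satisfies $y\cdot w=\varphi(w)$ for all $w\in V$, and hence for all $w\in K=V\oplus U^\perp$. Then $y\in C_0^\perp$ and $dL_{x_0}(y)=w_1\in C$, so $y$ is tangent to $\Omega(\calT)$. The class $\dot h=dh_{x_0}(y)$ satisfies $\dot h(c_j)=2\pi\ii$ if $c_j\neq\infty$, and its real part vanishes on $T_j$ if $c_j=\infty$. By Lemma~\ref{torus:lemma}, the restriction of $\dot h$ to $T_j$ is $2\pi\ii\,\tau_j/\tau_j(c_j)$ in the first case and $0$ in the second. Now~\eqref{positive:eq} gives
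\[
Q(w_1)=\omega(\dot h)=4\pi^2/\|c\|^2.
\]

Together with~\eqref{strong:eq}, this shows that for $w\in V$ with $Q(w)=\rho^2$ we have
\[
(\vartheta(\ell_0+w)-x_0)\cdot w-\varphi(w)\geqslant\frac{\rho^2}2-\frac{2\pi\rho}{\|c\|}>0.
\]
By Brouwer's theorem there is $w\in V$ with $Q(w)\leqslant\rho^2$ such that the point $x=\vartheta(\ell_0+w)\in\calW$ satisfies $(x-x_0)\cdot w'=\varphi(w')$ for all $w'\in V$, and hence for all $w'\in K$.

Taking $w'=b_e$ shows that $x\in\calA$. Since $L(x)=\ell_0+w\in C$, we have $x\in\Omega(\calT)$, and $\re h_x=\xi(w)$ because $h_{x_0}=0$. Taking $w'=r_{c_j}$ gives $h_x(c_j)=2\pi\ii$ for $c_j\neq\infty$. If $c_j=\infty$, then $\re h_x$ vanishes on $T_j$, so the cusp is complete by Lemma~\ref{torus:lemma}. Thus $d(x)=c$.
\end{proof}

The constant $\mathcal L(\delta)$ comes from a compactness argument on a single tetrahedron. We have not computed it.

\appendix

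\section{Lengths and angles of a tetrahedron}\label{app}

Here we prove Proposition~\ref{tetra:prop}. Throughout, $\{i,j,m,n\}=\{1,2,3,4\}$ label the vertices of $\Delta$. We put $\epsilon_i=0$ if the $i$-th vertex is ideal, and $\epsilon_i=1$ otherwise.

\subsection{Gram matrices}
Given $\ell\in E_\Delta$, define $\ell^+$ by replacing the negative values on compact edges with $0$, and assigning $0$ to the length-$0$ edges. Put
\[
c_{ij}=\tfrac12\big(e^{\ell^+_{ij}}+\epsilon_i\epsilon_je^{-\ell^+_{ij}}\big)>0,\qquad
s_{ij}=\tfrac12\big(e^{\ell^+_{ij}}-\epsilon_i\epsilon_je^{-\ell^+_{ij}}\big)\geqslant0.
\]
Let $\Gamma=\Gamma(\ell)$ be the symmetric matrix with $\Gamma_{ii}=\epsilon_i$ and $\Gamma_{ij}=-c_{ij}$. If $\ell$ is the vector of lengths of a geometric realization, then $\Gamma$ is the Gram matrix of its vertices $v_i$ in Minkowski space. Here a non-ideal vertex has norm $1$, and the horosphere at an ideal vertex is $\{\langle\cdot,v_i\rangle=-1/2\}$.

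The $(n,n)$ cofactor of $\Gamma$ is $-D_n$ and the $(m,n)$ cofactor is $M_{ij}$, where
\begin{equation}\label{cofactor:eq}
\begin{split}
D_n&=2c_{ij}c_{jm}c_{im}+\epsilon_ic_{jm}^2+\epsilon_jc_{im}^2+\epsilon_mc_{ij}^2-\epsilon_i\epsilon_j\epsilon_m>0,\\
M_{ij}&=\epsilon_jc_{im}c_{in}+\epsilon_ic_{jm}c_{jn}+c_{ij}(c_{im}c_{jn}+c_{in}c_{jm})-s_{ij}^2c_{mn}.
\end{split}
\end{equation}
Jacobi's identity for complementary minors reads
\begin{equation}\label{jacobi:eq}
D_mD_n-M_{ij}^2=-s_{ij}^2\det\Gamma.
\end{equation}
We define $\vartheta_{ij}(\ell)\in[0,\pi]$ by requiring its cosine to be the point of $[-1,1]$ nearest to $M_{ij}/\sqrt{D_mD_n}$. This map is continuous. It is invariant under $U_\Delta^\perp$, which acts by rescaling the rows and columns of the ideal vertices. If $s_{ij}=0$, then $M_{ij}>0$ and $M_{ij}^2=D_mD_n$, so $\vartheta_{ij}=0$. This proves assertion~(1).

Suppose that $\det\Gamma<0$. Since $D_n>0$ and the diagonal of $\Gamma$ is non-negative, $\Gamma$ has signature $(3,1)$. So it is the Gram matrix of a basis $v_1,\ldots,v_4$ of Minkowski space. Rescale the ideal vertices so that all $c_{ij}\geqslant1$. Then $v_1+\cdots+v_4$ has negative product with every $v_i$, so it is time-like, and the $v_i$'s span a tetrahedron in the projective model centred at it. The edge $v_iv_j$ meets $\Hy^3$ if $s_{ij}>0$, and is tangent to the sphere at infinity if $s_{ij}=0$.

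We thus have a geometric realization of the tetrahedron $\Delta'$ obtained from $\Delta$ by marking as length-$0$ the compact edges with $\ell\leqslant0$. The inward normals to the faces have Gram matrix $\Gamma^{-1}$, up to positive factors, so the dihedral angles are $\vartheta(\ell)$. They lie in $\calW_{\Delta'}\subset\overline{\calW}_\Delta$. In particular, $L(\calW_\Delta)$ is the open set of those $\ell\in U_\Delta$ which are positive on the compact edges and have $\det\Gamma<0$. On this set $\vartheta$ is analytic and inverts $L$.

In the other direction, for $\theta\in\calW_\Delta$ let $J$ be the Gram matrix of the inward unit normals, so that $J_{mm}=1$ and $J_{mn}=-\cos\theta_{ij}$. Then $B=J^{-1}$ is the Gram matrix of positive multiples of the $v_i$'s. Jacobi's identity gives $B_{ij}^2-B_{ii}B_{jj}=-\sin^2\theta_{ij}/\det J$. Since $e^{\ell_{ij}}=c_{ij}+s_{ij}$, for a suitable choice of horospheres the lengths are
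\begin{equation}\label{length:eq}
\widetilde L_{ij}(\theta)=\log\Big(-B_{ij}+\frac{\sin\theta_{ij}}{\sqrt{-\det J}}\Big)
-\frac12\sum_{a\in\{i,j\},\ \epsilon_a=1}\log B_{aa}.
\end{equation}
This expression is analytic on a neighbourhood of $\calW_\Delta$ in $\R^6$, and $L$ is its projection to $U_\Delta$. So $L$ is an analytic diffeomorphism onto its image.

\subsection{Positivity}
Suppose first that all six edges are compact. Schl\"afli's formula $d\operatorname{vol}=-\frac12L\cdot d\theta$ shows that $dL_\theta$ is symmetric. It is invertible and $\calW_\Delta$ is connected, so its signature is constant. We have
\[
\sinh L_{ij}=\frac{\sin\theta_{ij}}{\sqrt{-\det J\cdot B_{ii}B_{jj}}}.
\]
At $\theta=0$ one finds $\det J=-16$ and $B_{ii}=1/4$. Hence $dL_\theta$ tends to the identity as $\theta\to0$, and it is positive definite everywhere.

Now let $\Delta$ be arbitrary, and regard $U_\Delta$ as a subspace of $\R^6$. Any $\theta\in\calW_\Delta$ is a limit of angle assignments $\theta'$ of tetrahedra with six compact edges. Near such a $\theta'$, the true lengths differ from the expression~\eqref{length:eq} for $\Delta$ by a combination of the vectors $b_v$, and these are orthogonal to $U_\Delta$. So the bilinear form $(y,y')\mapsto y\cdot d\widetilde L_{\theta'}(y')$ on $U_\Delta$ is symmetric and positive definite. Passing to the limit, $dL_\theta$ is symmetric and positive semi-definite. Being invertible, it is positive definite.

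\subsection{Flat tetrahedra and monotonicity}
On the closed set $Z=\{\ell:\det\Gamma(\ell)\geqslant0\}$ all the angles are $0$ or $\pi$, by~\eqref{jacobi:eq}. So $\vartheta$ is locally constant on $Z$. Given $\ell\in Z$, move along a segment towards a point outside $Z$, until reaching a point $\ell'$ of the frontier of $Z$. Then $\vartheta(\ell)=\vartheta(\ell')\in\overline{\calW}_\Delta$ and $\det\Gamma(\ell')=0$.

The cofactor matrix of $\Gamma(\ell')$ has rank one and negative diagonal. So its entries are $-a_ma_n$, for some non-zero numbers $a_1,\ldots,a_4$, and $\vartheta_{ij}=\pi$ exactly when $a_ma_n>0$. At a point of $\overline{\calW}_\Delta$ two adjacent edges cannot both have angle $\pi$, so no three of these numbers have the same sign. Hence two are positive and two are negative, and $\vartheta(\ell)$ is flat. This proves (2), and shows that $\vartheta$ takes values in $\overline{\calW}_\Delta$.

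To prove (3), put $\ell_t=\ell+t(\ell'-\ell)$, and consider the continuous function $g(t)=\vartheta(\ell_t)\cdot(\ell'-\ell)$ on $[0,1]$. The function $\det\Gamma(\ell_t)$ is piecewise analytic. So we can cut $[0,1]$ into finitely many intervals, in the interior of each of which this determinant and the values of $\ell_t$ on the compact edges have constant signs.

Where $\det\Gamma\geqslant0$, the angles are constant. Where $\det\Gamma<0$, we have a smooth path of geometric realizations of a fixed tetrahedron $\Delta'$. If $y\in U_{\Delta'}$ is the derivative of its angles and $L'$ is the length map of $\Delta'$, then $g'(t)=y\cdot dL'(y)$. This is positive unless $y=0$. Therefore $g(1)\geqslant g(0)$, with equality only if $\vartheta(\ell_t)$ is constant. \qed

\end{document}
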